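\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
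\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\fix}{fix}

\title[Ergodic averages along perturbed polynomials]
{The threshold for pointwise convergence of ergodic averages along perturbed polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a Hardy field function $r$ has to grow for the ergodic averages of bounded functions along
$\lfloor cP(n)+r(n)\rfloor$ to converge almost everywhere. The transition from strong sweeping out to convergence
occurs at $r(x)=\log x\cdot\exp(\kappa\log\log x/\log\log\log x)$, where $\kappa$ is an entropy computed from the
monodromy of the polynomial $P$. For bounded functions this closes the gap left by Boshernitzan, Kolesnik, Quas and
Wierdl.
\end{abstract}

\maketitle

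\section{Introduction}
Let $(X,\mathcal{B},\mu,T)$ be a dynamical system, by which we mean a standard probability space with an invertible
measure preserving map. Fix a polynomial $P\in\ZZ[x]$ of degree $d\geq2$, a real number $c\neq0$, and a slowly growing
function $r$. This article is concerned with the almost everywhere convergence, for bounded $f$, of the averages
\[
	\scrA_Nf(x)=\frac1N\sum_{n=1}^Nf\big(T^{\lfloor cP(n)+r(n)\rfloor}x\big).
\]
A model case is the sequence given for large $n$ by
\[
	n^2+\big\lfloor b^{L(n)}\log n\big\rfloor,
	\qquad\text{where}\qquad
	L(x)=\frac{\log\log x}{\log\log\log x}.
\]
The corresponding averages converge in norm for every $b>1$. We shall see that they converge almost everywhere if $b>2$,
and that they diverge for a generic indicator function if $b<2$ and the system is aperiodic.

For integer polynomials without a perturbation, pointwise convergence is a theorem of Bourgain \cite{bou}. Sequences
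coming from Hardy fields were studied by Boshernitzan and Wierdl \cite{bw}, and then systematically by Boshernitzan,
Kolesnik, Quas and Wierdl \cite{bkqw}, who showed that their behavior is governed by the distance from polynomials. In
our setting their results are as follows. If $r$ is unbounded, norm convergence holds exactly when
$|r(x)|/\log x\to\infty$. Pointwise convergence holds on $L^2$ when $|r|$ exceeds a large power of $\log x$, depending
on $d$. It fails when $r$ is unbounded and
\[
	r(x)=\calO\big(\log x\cdot\exp((\log\log x)^m)\big)\qquad\text{for some }m<1.
\]
The range between these two conditions was left open. Bergelson, Mondal and Son \cite{bms} have recently treated
weighted methods of averaging, and for Ces\`aro averages they recover the positive result of \cite{bkqw}. We know of no
published result that locates the transition.

Our answer involves two quantities, one attached to $r$ and one to $P$.
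\begin{definition}
	Let $\calR$ be the family of functions $r$ that belong to a Hardy field and satisfy $|r(x)|/\log x\to\infty$ and
	$r(x)=\calO((\log x)^C)$ for some $C$. For $r\in\calR$ we put
	\[
		\gamma(r)=\lim_{x\to\infty}\frac1{L(x)}\log\frac{|r(x)|}{\log x}\in[0,\infty].
	\]
\end{definition}
The limit exists because every Hardy field extends to one that contains $x$ and is closed under logarithms. By
l'H\^opital's rule, the function $\theta(x)=xr'(x)$ satisfies\footnote{The notation $A\lesssim B$ means $A=\calO(B)$,
and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on $P$, $c$, $r$ and on parameters declared to be
fixed. We write $e(t)=e^{2\pi it}$, and $\ell$ always denotes a prime.}
\begin{equation}
	\label{eq:theta}
	|\theta(x)|\simeq\frac{|r(x)|}{\log x},\qquad x\theta'(x)=o(|\theta(x)|).
\end{equation}
\begin{definition}
	Let $\rho_\ell(y)$ be the number of solutions of $P(n)\equiv y\pmod\ell$. We put
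	\[
		\kappa(P)=\limsup_{\ell\to\infty}\frac1\ell\sum_{y\bmod\ell}\rho_\ell(y)\log\rho_\ell(y).
	\]
\end{definition}
Lemma \ref{lem:kappa} expresses $\kappa(P)$ through the monodromy of $P$ and shows that it is positive. For instance,
$\kappa(x^d)=\log d$, while $\kappa(x^3+x)=\frac12\log3$. Thus the threshold is not determined by the degree.
\begin{maintheorem}
	\label{thm:A}
	Let $r\in\calR$ and $\gamma(r)>\kappa(P)$. In every dynamical system and for every $f\in L^\infty(X,\mu)$, the
	averages $\scrA_Nf$ converge almost everywhere to the conditional expectation of $f$ on the invariant sets.
\end{maintheorem}
\begin{maintheorem}
	\label{thm:B}
	Let $r\in\calR$ and $\gamma(r)<\kappa(P)$. In every aperiodic dynamical system there is a residual family of sets $E$
	such that, almost everywhere,
	\[
		\limsup_{N\to\infty}\scrA_N\ind_E=1,\qquad\liminf_{N\to\infty}\scrA_N\ind_E=0.
	\]
\end{maintheorem}
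We do not decide the boundary case $\gamma(r)=\kappa(P)$, and Theorem \ref{thm:A} makes no claim about unbounded
functions.

The threshold can be explained as follows. For $n\simeq N$ the function $r(n)$ sweeps an interval of length about
$|\theta(N)|$, whose position drifts with $N$, as for the moving averages of \cite{bjr}. The drift visits every residue
class to a modulus of size $\log N$, and such a modulus can have $L(N)$ prime factors. Most values of $P$ then lie in a
set of residues of density about $e^{-\kappa(P)L(N)}$. If the interval is too short to fill the gaps of this set, we get
Theorem \ref{thm:B}.

Most of the article is spent on showing that there is no other obstruction. In Section \ref{sec:2} we use exponential
sums to pass to a model in which $P$ and $r$ are sampled independently. Such $L^2$ comparisons go back to \cite{bou}; see
also \cite{tr} for thin sets of primes. In Section \ref{sec:3} we prove that any set of residues of density
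$(\log N)^{-1-\epsilon}$ becomes equidistributed after adding a value of $P$ and an element of a long enough interval.
Section \ref{sec:4} transfers this to the integers. The resulting exceptional sets are summable over lacunary scales,
which gives Theorem \ref{thm:A} in Section \ref{sec:5}.

\section{Exponential sums}
\label{sec:2}
Fix $\lambda\in(1,2]$. For large $N$, we denote by $\EE_n$ the average over the integers $n\in(N,\lambda N]$, and by
$\EE_t$ the average over the real numbers $t\in(N,\lambda N]$. For a reduced fraction $a/q$ let
\[
	G(a/q)=\frac1q\sum_{n=1}^qe\big(aP(n)/q\big).
\]
Let $\frakM(N,Q)$ consist of the real numbers $\xi=a/q+\beta$ with $q\leq Q$ and $|\beta|\leq QN^{-d}$. We use Weyl's
estimate in the following form.
\begin{lemma}[{see \cite[Proposition 4.3]{gt}}]
	\label{lem:weyl}
	There is $\eta\in(0,\frac12]$, depending on $P$, such that $|G(a/q)|\lesssim q^{-\eta}$, and
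	\[
		\Big|\sum_{n\in I}e(\xi P(n))\Big|\lesssim NQ^{-\eta}
	\]
	whenever $1\leq Q\leq N^\eta$, $\xi\notin\frakM(N,Q)$, and $I\subset[1,2N]$ is an interval.
\end{lemma}
In what follows $Q$ is at most a fixed power of $\log N$. If $\xi=a/q+\beta\in\frakM(N,Q)$ and $\zeta=\calO(1)$, then
splitting into residue classes modulo $q$ gives
\begin{equation}
	\label{eq:major}
	\EE_ne\big(\xi P(n)+\zeta r(n)\big)=G(a/q)\,\EE_te\big(\beta P(t)+\zeta r(t)\big)+\calO(N^{-1/2}).
\end{equation}
We first separate $r$ from $P$.
\begin{proposition}
	\label{prop:1}
	Let $r\in\calR$ with $\gamma(r)>0$, and set
	\[
		m_N(\xi)=\EE_ne\big(\xi P(n)+\xi r(n)\big)-\EE_ne(\xi P(n))\cdot\EE_te(\xi r(t)).
	\]
	For each $K>0$ the sum of $|m_{\lambda^j}(\xi)|^2$ over all large $j$ is bounded uniformly in $|\xi|\leq K$.
\end{proposition}
\begin{proof}
	We claim that, uniformly in $\beta\in\RR$,
	\begin{equation}
		\label{eq:osc}
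		\big|\EE_te\big(\beta P(t)+\xi r(t)\big)\big|\lesssim|\xi\theta(N)|^{-1/2}.
	\end{equation}
	In the variable $\log t$, the first two derivatives of the phase are $\beta tP'(t)+\xi\theta(t)$ and
	$\beta t(tP'(t))'+\xi t\theta'(t)$. If $|\beta|N^d$ is less than a small multiple of $|\xi\theta(N)|$, then by
	\eqref{eq:theta} the first has size $\simeq|\xi\theta(N)|$ and the second is $\calO(|\xi\theta(N)|)$, so we may
	integrate by parts. Otherwise the second has size $\gtrsim|\xi\theta(N)|$, and van der Corput's lemma gives
	\eqref{eq:osc}.

	Consider $N=\lambda^j$ with $J\leq j<2J$, and let $Q=J^A$. Off $\frakM(N,Q)$, Lemma \ref{lem:weyl} and partial
	summation give $|m_N(\xi)|\lesssim|\theta(N)|Q^{-\eta}\leq J^{-1}$, provided that $A$ is large. On $\frakM(N,Q)$, by
	\eqref{eq:major}, we have $m_N(\xi)=G(a/q)\Delta+\calO(N^{-1/2})$, where
	\[
		\Delta=\EE_te\big(\beta P(t)+\xi r(t)\big)-\EE_te(\beta P(t))\cdot\EE_te(\xi r(t)).
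	\]
	Since $\Delta$ is a covariance, \eqref{eq:osc} yields
	\[
		|\Delta|\lesssim\min\big\{|\beta|N^d,\ |\xi\theta(N)|,\ |\xi\theta(N)|^{-1/2}\big\}.
	\]
	If $a=0$, the second bound is $\calO(N^{-1})$. If $a\neq0$, then $|\xi|\geq1/(2q)$, hence
	\[
		|G(a/q)\Delta|\lesssim q^{-\eta}\min\big\{1,(q/|\theta(N)|)^{1/2}\big\}\leq|\theta(N)|^{-\eta}.
	\]
	For a given $\xi$, the fraction $a/q$ is the same for all $j\in[J,2J)$ with $\xi\in\frakM(\lambda^j,Q)$, and only
	$\calO(\log J)$ of these $j$ satisfy $|\beta|\lambda^{jd}\geq J^{-1}$. Therefore
	\[
		\sum_{J\leq j<2J}|m_{\lambda^j}(\xi)|^2\lesssim J^{-1}+|\theta(\lambda^J)|^{-2\eta}\log J.
	\]
	As $\gamma(r)>0$, the right-hand side is summable over dyadic $J$.
\end{proof}
Next we record the usual approximation of the polynomial average. Let $\sigma_N$ be the law of $\lfloor P(t)\rfloor+v$,
where $t\in(N,\lambda N]$ and $v\in\ZZ\cap[0,N^{1/2})$ are uniform and independent. Let $\calQ$ be the set of fractions
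in $\QQ/\ZZ$ with denominator at most $Q$, and put
\[
	\frakS(m)=\sum_{\alpha\in\calQ}G(\alpha)e(-\alpha m).
\]
\begin{proposition}
	\label{prop:2}
	Uniformly in $\xi\in\RR$,
	\[
		\EE_ne(\xi P(n))=\sum_{m\in\ZZ}\sigma_N(m)\frakS(m)e(\xi m)+\calO(Q^{-\eta}).
	\]
\end{proposition}
\begin{proof}
	The sum equals $\sum_{\alpha\in\calQ}G(\alpha)s(\xi-\alpha)$, where $s(\beta)=\sum_m\sigma_N(m)e(\beta m)$. Averaging
	over $v$ shows that the fractions at distance at least $N^{-1/4}$ from $\xi$ contribute $\calO(Q^2N^{-1/4})$. At most
	one fraction $\alpha$ remains; write $\beta=\xi-\alpha$. If $|\beta|\leq QN^{-d}$, then
	$s(\beta)=\EE_te(\beta P(t))+\calO(N^{-1})$, and we apply \eqref{eq:major} with $\zeta=0$. Otherwise
	$|s(\beta)|\lesssim(|\beta|N^d)^{-1}+|\beta|\lesssim Q^{-1}$. In this case, and also when no fraction remains,
	$\xi\notin\frakM(N,Q)$ and Lemma \ref{lem:weyl} applies.
\end{proof}

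\section{Distribution in residue classes}
\label{sec:3}
We begin by computing $\kappa(P)$. Let $\mathbf A$ and $\mathbf G$ be the Galois groups of $P(x)-t$ over $\QQ(t)$ and
over $\overline\QQ(t)$, respectively. Then $\mathbf A/\mathbf G$ is the Galois group of a number field. Let $\fix(g)$ be
the number of roots fixed by $g\in\mathbf A$.
\begin{lemma}
	\label{lem:kappa}
	We have
	\[
		\kappa(P)=\max_{\sigma\in\mathbf A}\frac1{|\mathbf G|}\sum_{g\in\sigma\mathbf G}\fix(g)\log\fix(g)>0,
	\]
	and the upper limit defining $\kappa(P)$ is a limit along a set of primes of positive relative density.
\end{lemma}
\begin{proof}
	The sum $\sum_y\rho_\ell(y)^j$ counts the points modulo $\ell$ on the curve $P(x_1)=\dots=P(x_j)$. The geometric
	components of this curve correspond to the $\mathbf G$-orbits on $j$-tuples of roots. Let $\sigma\mathbf G$ be a
	Frobenius element of a large prime $\ell$. By the Lang--Weil estimate \cite{lw}, $\ell^{-1}\sum_y\rho_\ell(y)^j$ is,
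	up to $\calO(\ell^{-1/2})$, the number of orbits fixed by $\sigma$, which is the mean of $\fix(g)^j$ over
	$\sigma\mathbf G$. Now $x\log x$ agrees with a polynomial on $\{0,\dots,d\}$, and by Chebotarev's theorem each
	conjugacy class of $\mathbf A/\mathbf G$ occurs for a set of primes of positive density. The identity element shows
	that the maximum is positive.
\end{proof}
In this section and the next, $H$ is a large parameter and
\[
	k=\frac{\log H}{\log\log H},\qquad\text{so that}\qquad k\log k\sim\log H\quad\text{and}\quad e^{\calO(k)}=H^{o(1)}.
\]
Integrals, norms and densities on a compact group refer to its Haar probability measure.

The following theorem is the source of the sharp constant. Its first step is the moment computation of Montgomery and
Vaughan \cite{mv}, and the truncation at the level of the entropy is borrowed from the theory of channel resolvability
\cite{hv}. The additional difficulty here is that the primes at which one has to truncate depend on the point.
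\begin{theorem}
	\label{thm:1}
	Fix $A,B\geq1$ and $0<\kappa_1<\kappa_2$. There is $c_0>0$ such that the following holds for large $H$. Let $\calL$
	be a set of primes not exceeding $H^A$, and for $\ell\in\calL$ let $\nu_\ell$ be a probability density on
	$\ZZ/\ell\ZZ$ with
	\begin{equation}
		\label{eq:nu}
		\nu_\ell\leq B,\qquad\max_{\xi\neq0}|\widehat{\nu_\ell}(\xi)|^2\leq\frac B\ell,\qquad
		\int\nu_\ell\log\nu_\ell\leq\kappa_1.
	\end{equation}
	Let $\bx_0$, $\by$ and $\bu$ be independent, where $\bx_0$ has density at most $H$ on
	$\Omega=\prod_{\ell\in\calL}\ZZ/\ell\ZZ$, $\by$ has density $\nu=\prod_\ell\nu_\ell$, and $\bu$ is uniform on
	$\{0,\dots,\Theta-1\}$ with $\Theta\geq e^{\kappa_2k}$. Then the density $g$ of $\bx_0+\bu+\by$ satisfies
	$\|g-1\|_1\leq e^{-c_0k}$.
\end{theorem}
\begin{proof}
	Let $\bx=\bx_0+\bu$, let $\bx'$ be an independent copy of $\bx$, and put $\bz=\bx-\bx'$. The variables $\bx$, $\bz$
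	and $\bx_0-\bx'$ have densities at most $H$. We set
	\[
		\phi_\ell(n)=\int\nu_\ell(w)\nu_\ell(w+n)\,{\rm d}w-1,
		\qquad
		K_z(n)=\prod_{\ell\in\calL}\big(1+z\phi_\ell(n)\big),\quad z\in\mathbb C.
	\]
	Then $0\leq1+\phi_\ell\leq B$, the function $\phi_\ell$ has mean zero, and its Fourier coefficients are at most
	$B/\ell$. In particular $\int\phi_\ell^2\leq B^2/\ell$. Note also that
	$\Lambda=\sum_{\ell\in\calL}1/\ell\lesssim\log k$.

	\medskip\noindent
	{\bf Moments of $K_z$.}
	We claim that for fixed $\rho\in(0,1]$ and all $|z|\leq\rho$,
	\begin{equation}
		\label{eq:mom}
		\big(\EE|K_z(\bz)-1|^2\big)^{1/2}\leq e^{3B\rho k},
		\qquad
		|\EE K_z(\bz)-1|\leq\Theta^{-1/2}e^{3B\rho k}.
	\end{equation}
	For an integer $R\geq1$, let $\psi(n)=R^{-1}\sum_{0\leq u<R}(K_z(n+u)-1)$. Write $\psi=\sum_{q>1}\psi_q$, where $q$
	runs over the products of distinct primes of $\calL$ and $\psi_q$ collects the frequencies with denominator $q$. By
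	Parseval's identity,
	\[
		\sum_{a=1}^{q-1}\Big|\frac1R\sum_{0\leq u<R}e(au/q)\Big|^2\leq q\Big(\frac1q+\frac1R\Big)-1=\frac qR.
	\]
	Hence, with $\omega(q)$ denoting the number of prime factors of $q$,
	\begin{equation}
		\label{eq:psi}
		\Big(\sum_{n\bmod q}|\psi_q(n)|^2\Big)^{1/2}\leq(B\rho)^{\omega(q)}R^{-1/2}.
	\end{equation}
	Let $s$ be even, and expand $\int|\psi|^s$. The term indexed by $q_1,\dots,q_s$ vanishes unless every prime factor of
	$q=\operatorname{lcm}(q_1,\dots,q_s)$ divides at least two of the $q_i$. In that case we sum over one prime coordinate
	at a time, using the inequality $\sum_n\prod_i|a_i(n)|\leq\prod_i(\sum_n|a_i(n)|^2)^{1/2}$, valid for two or more
	factors. This bounds the term by $q^{-1}$ times the product of the norms \eqref{eq:psi}. Thus
	\[
		\int|\psi|^s\leq R^{-s/2}\prod_{\ell\in\calL}\Big(1+\frac{(1+B\rho)^s}\ell\Big)
		\leq R^{-s/2}\exp\big(\Lambda e^{B\rho s}\big).
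	\]
	Take the largest even $s$ with $B\rho s\leq\frac12\log k$. The last exponential is $e^{o(k)}$, and
	$H^{1/s}=e^{(2B\rho+o(1))k}$. So the $L^s$ norm of $\psi$ with respect to any density bounded by $H$ is at most
	$R^{-1/2}e^{3B\rho k}$. We obtain \eqref{eq:mom} by applying this to $\bz$ with $R=1$, and to $\bx_0-\bx'$ with
	$R=\Theta$.

	\medskip\noindent
	{\bf The small factors.}
	Fix $\delta\in(0,1)$, to be chosen later, and let
	\[
		\calA(n)=\{\ell\in\calL:|\phi_\ell(n)|\geq\delta\},
		\qquad
		\Sigma_i(n)=\sum_{\ell\notin\calA(n)}\phi_\ell(n)^i,\quad i=1,2.
	\]
	The condition $\ell\in\calA(n)$ confines $n$ to at most $(B/\delta)^2$ classes modulo $\ell$. Under the Haar measure,
	the summands of $\Sigma_i$ are independent and bounded by $\delta$, and their means and second moments are
	$\calO(1/\ell)$. For $\tau=(2\delta)^{-1}\log k$, the inequality $e^x\leq1+x+x^2e^{|x|}$ gives
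	$\int e^{\pm\tau\Sigma_i}\leq\exp(\calO(\Lambda\tau^2\sqrt k))=e^{o(k)}$. Consequently,
	\begin{equation}
		\label{eq:small}
		\PP\big(|\Sigma_i(\bz)|>4\delta k\big)\leq He^{-2k\log k+o(k)}=H^{-1+o(1)}.
	\end{equation}

	\medskip\noindent
	{\bf The large factors.}
	Put $M=8B+\kappa_2$. We say that $S\subset\calL$ is a \emph{core} for $x\in\Omega$ if
	\[
		|S|\leq(1+\delta)k\qquad\text{and}\qquad\PP\big(|\calA(x-\bx')\setminus S|\geq\delta k\big)\leq e^{-Mk}.
	\]
	We claim that
	\begin{equation}
		\label{eq:core}
		\PP(\bx\text{ has no core})\leq H^{-\delta+o(1)}.
	\end{equation}
	Let $b=\lceil2/\delta\rceil$, let $\bx_1,\dots,\bx_b$ be further independent copies of $\bx$, and set
	$S_i(x)=\bigcup_{1\leq i'\leq i}\calA(x-\bx_{i'})$. Suppose that $x$ has no core. As long as
	$|S_i(x)|\leq(1+\delta)k$, the next sample adds at least $\delta k$ primes with conditional probability exceeding
	$e^{-Mk}$. Thus $|S_b(x)|>(1+\delta)k$ with probability at least $e^{-bMk}=H^{-o(1)}$. On the other hand, fix the
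	samples and let $j=\lceil(1+\delta)k\rceil$. The set of $x$ with $|S_b(x)|\geq j$ has Haar measure at most
	\[
		\frac{(bB^2\delta^{-2}\Lambda)^j}{j!}\leq H^{-1-\delta+o(1)}.
	\]
	Since $\bx$ has density at most $H$, comparing the two bounds proves \eqref{eq:core}.

	Next, for every $x\in\Omega$ and every $S\subset\calL$ with $|S|\leq2k$,
	\begin{equation}
		\label{eq:sieve}
		\PP\big(|\calA(x-\bx')\cap S|\geq\delta k\big)\leq e^{-\kappa_2k+o(k)}.
	\end{equation}
	To see this, let now $j=\lceil2\kappa_2k/\log k\rceil$. Any $j$ primes exceeding $\sqrt k$ have product at least
	$e^{\kappa_2k}$. By the randomness of the interval component of $\bx'$ alone, the probability that all of them lie in
	$\calA(x-\bx')$ is at most $2(B/\delta)^{2j}e^{-\kappa_2k}$. On the event in \eqref{eq:sieve}, the set
	$\calA(x-\bx')\cap S$ contains at least $\delta k/2$ primes exceeding $\sqrt k$. Counting $j$-element subsets, we
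	bound its probability by $2(8/\delta)^j(B/\delta)^{2j}e^{-\kappa_2k}$. As $j=o(k)$, this is \eqref{eq:sieve}.

	For each $x$ that has a core we select one, $S(x)$. We split the pairs $(\bx,\bx')$ into three events.
	\begin{itemize}
		\item $\calE_1$: either $\bx$ has no core, or $|\calA(\bz)\setminus S(\bx)|\geq\delta k$, or
		$\max_i|\Sigma_i(\bz)|>4\delta k$;
		\item $\calE_2$: the event $\calE_1$ does not occur and $|\calA(\bz)\cap S(\bx)|\geq\delta k$;
		\item $\calE_3$: neither $\calE_1$ nor $\calE_2$ occurs.
	\end{itemize}
	By \eqref{eq:small}, \eqref{eq:core} and \eqref{eq:sieve},
	\begin{equation}
		\label{eq:events}
		\PP(\calE_1)\leq2e^{-Mk},\qquad\PP(\calE_2)\leq e^{-\kappa_2k+o(k)}.
	\end{equation}

	\medskip\noindent
	{\bf Truncation.}
	Let $\kappa_3=(\kappa_1+\kappa_2)/2$. If $x$ has a core, let $\nu^x(w)$ equal $\nu(w-x)$ when
	$\prod_{\ell\in S(x)}\nu_\ell(w-x)\leq e^{\kappa_3k}$, and zero otherwise. If $x$ has no core, let $\nu^x=0$. The
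	function $g'=\EE\nu^{\bx}$ satisfies $0\leq g'\leq g$. By \eqref{eq:nu},
	$\int\nu_\ell^{1+\tau}\leq1+\kappa_1\tau+\calO(\tau^2)$ for $0<\tau\leq1$. Hence, if $x$ has a core, Markov's
	inequality gives
	\[
		1-\int\nu^x\leq\exp\big(-\kappa_3\tau k+(1+\delta)(\kappa_1\tau+\calO(\tau^2))k\big).
	\]
	For small $\tau$ and $\delta$ this and \eqref{eq:core} show that $1-\int g'$ is exponentially small in $k$.

	We now estimate $\|g'\|_2^2=\EE\langle\nu^{\bx},\nu^{\bx'}\rangle$. The inner product never exceeds $K_1(\bz)$. By
	\eqref{eq:mom}, \eqref{eq:events} and the Cauchy--Schwarz inequality, $\calE_1$ contributes $\calO(e^{-Bk})$.

	On $\calE_2$ we use the truncation to integrate out the coordinates in the core. This gives
	\[
		\langle\nu^{\bx},\nu^{\bx'}\rangle
		\leq e^{\kappa_3k}\prod_{\ell\notin S(\bx)}\big(1+\phi_\ell(\bz)\big)
		\leq e^{\kappa_3k}B^{\delta k}\exp\big(\Sigma_1(\bz)+\delta|S(\bx)|\big)
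		\leq e^{(\kappa_3+7B\delta)k}.
	\]
	By \eqref{eq:events}, the contribution of $\calE_2$ is exponentially small if $7B\delta<\kappa_2-\kappa_3$.

	The contribution of $\calE_3$ is at most $1+|\Phi(1)|$, where $\Phi$ is the polynomial
	\[
		\Phi(z)=\EE\big[(K_z(\bz)-1)\ind_{\calE_3}\big].
	\]
	On $\calE_3$ we have $|\calA(\bz)|\leq2\delta k$. Since $|1+w|\leq\exp(\operatorname{Re}w+|w|^2/2)$, for $|z|=2$ we
	get
	\[
		|K_z(\bz)|\leq(1+2B)^{2\delta k}\exp\big(2|\Sigma_1(\bz)|+2\Sigma_2(\bz)\big)\leq e^{20B\delta k}.
	\]
	For $|z|=\rho=\min\{\frac12,\kappa_2/(24B)\}$, the estimates \eqref{eq:mom} and \eqref{eq:events} give
	\[
		|\Phi(z)|\leq e^{3B\rho k}\big(\Theta^{-1/2}+\PP(\calE_1\cup\calE_2)^{1/2}\big)\leq e^{-\kappa_2k/4}.
	\]
	By Hadamard's three circles theorem,
	\[
		|\Phi(1)|\leq2\exp\big(20B\delta k-a\kappa_2k/4\big),\qquad a=\frac{\log2}{\log(2/\rho)}.
	\]
	As $a$ does not depend on $\delta$, this too is exponentially small once $\delta$ is small enough.

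	\medskip\noindent
	{\bf Conclusion.}
	Both $\|g-g'\|_1=1-\int g'$ and $\|g'-1\|_2^2=\|g'\|_2^2-2\int g'+1$ are exponentially small in $k$, which proves the
	theorem.
\end{proof}
To apply this to $P$, we have to deal with the primes at which $n$ is a critical point.
\begin{theorem}
	\label{thm:2}
	Fix $A\geq1$ and $\kappa'>\kappa(P)$, and let $H$ be large. Suppose that $m$ has no prime factor exceeding $H^A$, and
	that $\Theta\geq e^{\kappa'k}$ is an integer. For $F:\ZZ/m\ZZ\to[-1,1]$ set
	\[
		\calT F(x)=\frac1{\Theta m}\sum_{u=0}^{\Theta-1}\sum_{n=1}^mF\big(x+u+P(n)\big).
	\]
	Then $|\calT F-\int F|\leq\exp(-k^{1/5})$ outside a set of measure at most $2/H$.
\end{theorem}
\begin{proof}
	We lift $F$ to the product of the rings $\ZZ_\ell$ of $\ell$-adic integers, $\ell\leq H^A$. Let $\bx_0$ have density
	at most $H$ on this group, let $\bu$ be uniform on $\{0,\dots,\Theta-1\}$, and let $\bn$ be Haar distributed, all
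	independent. It is enough to show that the law of $\bx_0+\bu+P(\bn)$ is within $o(\exp(-k^{1/5}))$ of the Haar measure
	in total variation. Indeed, if $\pm(\calT F-\int F)>\exp(-k^{1/5})$ on a set of measure at least $1/H$, then taking
	$\bx_0$ uniform on this set gives a contradiction.

	Let $v=v_\ell$ be the valuation of $P'(\bn_\ell)$. It is constant on the ball $\bn_\ell+\ell^{v+1}\ZZ_\ell$, and by
	Hensel's lemma $P$ sends the uniform measure on this ball to the uniform measure on a coset of $\ell^{2v+1}\ZZ_\ell$.
	In particular, for large $\ell$ and conditionally on $v_\ell=0$, the variable $P(\bn_\ell)$ has a density $\nu_\ell$
	depending only on the residue modulo $\ell$. It equals $(1+\calO(1/\ell))\rho_\ell$ away from fewer than $d$ residues.
	Choose $\kappa(P)<\kappa_1<\kappa_2<\kappa'$. By Weil's bound for complete polynomial sums (see \cite{ik}), there are
	$B$ and $\ell_0$ such that \eqref{eq:nu} holds for all $\ell>\ell_0$.

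	\medskip\noindent
	{\bf Small critical primes.}
	Let $Y=\exp(k^{1/4})$, and put
	\[
		S_0=\{\ell\leq\ell_0\}\cup\{\ell\leq Y:v_\ell\geq1\},\qquad q_0=\prod_{\ell\in S_0}\ell^{2v_\ell+1}.
	\]
	Factoring $P'$ over $\overline{\QQ}_\ell$, we see that $\PP(v_\ell\geq i)\lesssim\min\{\ell^{-1},\ell^{-i/d}\}$ for
	$i\geq1$. Hence
	\[
		\EE q_0^{1/\log Y}\lesssim\prod_{\ell\leq Y}\big(1+\calO(1/\ell)\big)\leq k^{\calO(1)},
	\]
	and so $q_0\leq\exp(k^{3/4})$ outside an event of probability $\exp(-k^{1/3})$. We discard that event, and condition
	on $S_0$ and on the balls containing $\bn_\ell$ for $\ell\in S_0$. On these coordinates $P(\bn)$ is now uniform on a
	residue class modulo $q_0$.

	At the cost of $\calO(q_0/\Theta)$ we may assume that $q_0$ divides $\Theta$. Write $\bu=\bu_0+q_0\bu_1$, where
	$\bu_0$ and $\bu_1$ are independent and uniform on intervals of lengths $q_0$ and $\Theta/q_0\geq e^{\kappa_2k}$. The
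	residue of $\bx_0+\bu_0$ modulo $q_0$ is uniform, and we condition on it as well. It remains to prove
	equidistribution on the set $\calL$ of the other coordinates. There $\bx_0+\bu_0$ still has density at most $H$,
	because the probability of each class modulo $q_0$ equals its Haar measure.

	Let $\bx$ be the restriction of $\bx_0+\bu$ to $\calL$. Let $\by$ have density $\prod_{\ell\in\calL}\nu_\ell$ and be
	independent of everything else, and put $\bw=\bx+\by$. Multiplication by $q_0^{-1}$ preserves \eqref{eq:nu}, so by
	Theorem \ref{thm:1} the law of $\bw$ is within $e^{-c_0k}$ of the Haar measure.

	\medskip\noindent
	{\bf Large critical primes.}
	The set $S_1=\{\ell>Y:v_\ell\geq1\}$ is independent of $(\bx,\bw)$, and contains a given prime with probability at
	most $d/Y$. The variable $\bx+P(\bn)$ has the same law as the vector $\bw^*$ that equals $\bw$ off $S_1$ and
	$\bx+P(\bn)$ on $S_1$.

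	We compare with the reference model in which $\bx$ is Haar distributed. In that model $\bw$ and $\bw^*$ are Haar
	distributed, and the coordinates of $\bx$ are independent given $\bw$. For $S\subset\calL$, let $D(S)$ be the relative
	entropy of the true conditional law of $\bx_S$ given $\bw$ with respect to the reference one, averaged over the true
	law of $\bw$. By the chain rule, $D(\calL)\leq\log H$. Expand $D(S)$ and $D(\calL)$ by the chain rule, in the
	increasing order of primes. Since the reference law is a product, convexity shows that each term of $D(S)$ is at most
	the corresponding term of $D(\calL)$. This gives Shearer's inequality
	\[
		\EE D(S_1)\leq\frac dY\log H.
	\]
	By Pinsker's inequality, the laws of $(\bw,S_1,\bx_{S_1})$ in the two models differ by
	$\calO(e^{-c_0k}+(Y^{-1}\log H)^{1/2})$ in total variation. In both models $\bw^*$ arises from this triple by the same
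	random procedure, so its laws differ by no more. All the errors are $o(\exp(-k^{1/5}))$, as required.
\end{proof}

\section{An estimate at a single scale}
\label{sec:4}
In this section $\log N\leq H\leq(\log N)^2$ and $Q=\lceil H^{1/\eta}\rceil$. We cannot apply Theorem \ref{thm:2} to the
integers directly, since $m=\operatorname{lcm}(1,\dots,Q)$ exceeds every power of $N$. As in the work of Ionescu and
Wainger \cite{iw}, see also \cite{tao}, we use the fact that each denominator has few large prime factors. We also need
an inequality of the type introduced in \cite{kllm,klm}, and applied to residue classes in \cite{gs}. For completeness
we prove the simple version that suffices here.

On a finite product of finite probability spaces, let $E_i$ be the integration in the $i$th variable. Put $D_i=1-E_i$
and $D_S=\prod_{i\in S}D_i$.
\begin{lemma}
	\label{lem:hyp}
	Let $p\geq2$ be even and $\calN=\prod_i(E_i+p^{-1}D_i)$. For every real function $F$,
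	\[
		\|\calN F\|_p^p\leq\sum_S\int\|D_SF\|_{L^2(x_{S^c})}^p\,{\rm d}x_S.
	\]
\end{lemma}
\begin{proof}
	Let $a$ be a vector in a real Hilbert space, and $h$ a function of mean zero with values in this space. When we expand
	$\langle a+h/p,a+h/p\rangle^{p/2}$, the terms linear in $h$ have mean zero. For $j\geq2$, those of degree $j$ total at
	most $(\|a\|^{p-2}\|h\|^2+\|h\|^p)/j!$. Hence
	\[
		\int\|a+h/p\|^p\leq\Big(\int\|a+h\|^2\Big)^{p/2}+\int\|h\|^p.
	\]
	We now induct on the number of variables. Fix the last variable $x_i$, and apply the inductive hypothesis to
	$(E_i+p^{-1}D_i)F$. Then integrate each term in $x_i$, using the inequality above with $a=E_iD_SF$ and $h=D_iD_SF$.
\end{proof}
Write $m=W\prod_im_i$, where $W$ is composed of the primes up to $H^{1/4}$, and the $m_i\leq Q$ are powers of distinct
larger primes. Then $\log W\leq(\log N)^{1/2+o(1)}$. Let $b=\lceil5/\eta\rceil$, and let $\Gamma\subset\QQ/\ZZ$ be the
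set of characters of $\ZZ/m\ZZ$ that are non-trivial on at most $b$ of the factors $\ZZ/m_i\ZZ$. We have
$\calQ\subset\Gamma$ and $|\Gamma|\leq WQ^{2b}$. From now on $p=2\lceil\log H\rceil$.
\begin{lemma}
	\label{lem:ext}
	There is $M\lesssim(\log H)^b$ with the following property. If $I\subset\ZZ$ is an interval with $|I|\geq WQ^{3b}$,
	and $f:I\to[-1,1]$, then the function
	\[
		F(x)=\sum_{\alpha\in\Gamma}\frac1{|I|}\sum_{y\in I}f(y)e\big(\alpha(x-y)\big),\qquad x\in\ZZ/m\ZZ,
	\]
	satisfies $\|F\|_p\leq M$.
\end{lemma}
\begin{proof}
	We fix $x$ modulo $W$, and use Lemma \ref{lem:hyp} for $\calN^{-1}F$ on $\prod_i\ZZ/m_i\ZZ$. Only the sets with
	$|S|\leq b$ contribute. For fixed $x_S$, each non-zero Fourier coefficient of $D_SF$ in the other variables has the
	form
	\[
		\frac1{|I|}\sum_{y\in I}f(y)e(-\alpha y)\,W\ind_{W\mid x-y}\prod_{i\in S}\big(m_i\ind_{m_i\mid x-y}-1\big),
	\]
	where the denominator of $\alpha$ is at most $Q^b$ and is coprime to $W\prod_{i\in S}m_i$. Expanding the product, we
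	get at most $2^b$ sums over progressions with differences $v\leq WQ^b$, each normalized by $v/|I|$. The fractions
	$v\alpha$ are $Q^{-2b}$-separated modulo $1$, and $|I|/v\geq Q^{2b}$. By the large sieve inequality (see \cite{ik}),
	each of the sums has $\ell^2$ norm at most $3$ as a function of $\alpha$. The operator $\calN^{-1}$ multiplies the
	coefficients by at most $p^b$. Therefore $\|F\|_p\leq(Q+1)^{b/p}\cdot3(2p)^b\lesssim(\log H)^b$.
\end{proof}
\begin{theorem}
	\label{thm:3}
	Fix $\kappa'>\kappa(P)$ and $\epsilon>0$, and let $\Theta=\lceil e^{\kappa'k}\rceil$. In any dynamical system and for
	any measurable $f:X\to[-1,1]$,
	\[
		\Big|\frac1\Theta\sum_{u=0}^{\Theta-1}\EE_nf\big(T^{P(n)+u}x\big)-\sum_{y\in\ZZ}\sigma_N(y)f(T^yx)\Big|\leq4\epsilon
	\]
	outside a set of measure at most $H^{-1+o(1)}$.
\end{theorem}
\begin{proof}
	By Proposition \ref{prop:2} and the spectral theorem, replacing the law of $P(n)$ by $\sigma_N\frakS$ changes the
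	first average by $\calO(H^{-1})$ in $L^2(X,\mu)$. So it is enough to bound the modified difference by $3\epsilon$. Fix
	$x\in X$, and set
	\[
		\hat f(\alpha)=\sum_{y\in\ZZ}\sigma_N(y)f(T^yx)e(-\alpha y),
		\qquad
		w(\alpha)=\frac1\Theta\sum_{u=0}^{\Theta-1}e(\alpha u).
	\]
	A translation by at most $2N^{1/4}$ changes $\sigma_N$ by $\calO(N^{-1/4})$ in $\ell^1$. Thus, for integers
	$0\leq h<N^{1/4}$, the modified difference at the point $T^hx$ equals $g(h)+o(1)$, where
	\[
		g(h)=\sum_{\alpha\in\calQ\setminus\{0\}}G(\alpha)w(\alpha)\hat f(\alpha)e(\alpha h).
	\]
	Since $T$ preserves $\mu$, it suffices to show that, uniformly in $x$, the proportion of these $h$ with
	$|g(h)|>2\epsilon$ is at most $H^{-1+o(1)}$.

	We first study $g$ on $\ZZ/m\ZZ$. Let $F(h)=\sum_{\alpha\in\Gamma}\hat f(\alpha)e(\alpha h)$. The measure $\sigma_N$
	is an average of uniform measures on intervals of length $\lceil N^{1/2}\rceil$, so $\|F\|_p\leq M$ by Lemma
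	\ref{lem:ext}. Hence $F_1=F\ind_{|F|\leq3M}$ satisfies $\|F-F_1\|_2\lesssim M/H$. The operator $\calT$ has multiplier
	$G(\alpha)w(\alpha)$, which is $\calO(H^{-1})$ off $\calQ$. It follows that
	\[
		\Big\|g-\Big(\calT F_1-\int F_1\Big)\Big\|_2\lesssim\frac MH.
	\]
	The function in parentheses is bounded by $6M$, so Theorem \ref{thm:2} gives a decomposition $g=g_1+g_2$ into real
	functions with
	\[
		\|g_1\|_\infty\leq3M\exp(-k^{1/5}),\qquad\|g_2\|_2^2\leq H^{-1+o(1)}.
	\]
	Let $\Pi$ be the orthogonal projection onto the frequencies in $\Gamma$. Then $g=\Pi g_1+\Pi g_2$. Applying Lemma
	\ref{lem:ext} to $g_1$ on a union of full periods, we obtain
	\[
		\|\Pi g_1\|_p\leq3M^2\exp(-k^{1/5})=o(1),\qquad\|\Pi g_2\|_2^2\leq H^{-1+o(1)}.
	\]
	Each of the functions $(\Pi g_1)^p$ and $(\Pi g_2)^2$ is a sum of at most $|\Gamma|^p$ characters, with coefficients
	at most $1$ and denominators at most $WQ^{bp}$. Its average over $0\leq h<N^{1/4}$ therefore differs from its integral
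	by at most $|\Gamma|^pWQ^{bp}N^{-1/4}\leq N^{-1/5}$. By Chebyshev's inequality, the proportion in question is at most
	\[
		\epsilon^{-p}\big(\|\Pi g_1\|_p^p+N^{-1/5}\big)+\epsilon^{-2}\big(\|\Pi g_2\|_2^2+N^{-1/5}\big)\leq H^{-1+o(1)}.
		\qedhere
	\]
\end{proof}

\section{Ergodic theorems}
\label{sec:5}
\subsection{Convergence}
We deduce Theorem \ref{thm:A} from a statement about flows. Let $(U_s:s\in\RR)$ be a measurable measure preserving flow
on a standard probability space, and let $\overline F$ denote the conditional expectation of $F$ on its invariant sets.
\begin{theorem}
	\label{thm:4}
	Let $r\in\calR$ and $\gamma(r)>\kappa(P)$. If $F$ is bounded and measurable, and $\sup_y|F(U_sy)-F(y)|\to0$ as
	$s\to0$, then for almost all $y$,
	\[
		\lim_{N\to\infty}\frac1N\sum_{n=1}^NF\big(U_{P(n)+r(n)}y\big)=\overline F(y).
	\]
\end{theorem}
\begin{proof}
	The function $F$ is the uniform limit of its Fej\'er means along the flow. We may therefore assume that its spectral
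	measure has compact support, and that $-1\leq F\leq1$. Since $F$ is bounded, it is enough to prove, for each
	$\lambda\in(1,2]$, that $\EE_nF(U_{P(n)+r(n)}y)\to\overline F(y)$ almost everywhere along $N=\lambda^j$.

	By Proposition \ref{prop:1} and the spectral theorem, the differences
	\[
		\EE_nF\big(U_{P(n)+r(n)}y\big)-\EE_t\EE_nF\big(U_{P(n)+r(t)}y\big)
	\]
	have square summable $L^2$ norms, so they tend to zero almost everywhere.

	Choose $\kappa'>\kappa(P)$ and $\delta\in(0,1)$ with $(1+\delta)\kappa'<\gamma(r)$. Let $H=(\log N)^{1+\delta}$ and
	$\Theta=\lceil e^{\kappa'k}\rceil$. Then $k\sim(1+\delta)L(N)$, and hence $\Theta=o(|\theta(N)|)$. By
	\eqref{eq:theta}, the law of $r(t)$ has a density that is monotone on its support and is $\calO(1/|\theta(N)|)$. A
	translation by at most $\Theta$ thus changes it by $o(1)$ in total variation. With
	$f=\int_0^1F\circ U_s\,{\rm d}s$, we get
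	\begin{equation}
		\label{eq:model}
		\EE_t\EE_nF\big(U_{P(n)+r(t)}y\big)
		=\EE_t\frac1\Theta\sum_{u=0}^{\Theta-1}\EE_nf\big(U_{P(n)+u}U_{r(t)}y\big)+o(1).
	\end{equation}
	Fix $\epsilon>0$, and let $E_j$ be the exceptional set in Theorem \ref{thm:3} for $T=U_1$ and $N=\lambda^j$. Its
	measure is at most $j^{-1-\delta+o(1)}$. Hence $\sum_j\EE_t\ind_{E_j}(U_{r(t)}y)$ is integrable, and its terms tend to
	zero almost everywhere. For almost all $y$, the right-hand side of \eqref{eq:model} is therefore within
	$4\epsilon+o(1)$ of
	\[
		\EE_t\sum_{h\in\ZZ}\sigma_N(h)f\big(U_{h+r(t)}y\big)=\EE_tF\big(U_{P(t)}y\big)+o(1).
	\]
	The last equality holds because the law of $P(t)$ has a density that is monotone on its support and is
	$\calO(N^{-d})$. As this support lies within $\calO(N^d)$ of the origin, Birkhoff's theorem and integration by parts
	show that $\EE_tF(U_{P(t)}y)\to\overline F(y)$ almost everywhere. It remains to let $\epsilon\to0$.
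\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:A}]
	On $X\times[0,1)$ consider the flow $U_s(x,v)=(T^{\lfloor v+cs\rfloor}x,\{v+cs\})$. Let $\varphi:[0,1]\to[0,1]$ be
	continuous with $\varphi(0)=\varphi(1)=0$. We apply Theorem \ref{thm:4} to $F(x,v)=f(x)\varphi(v)$, with $r/c$ in
	place of $r$. The limit is $\overline f(x)\int\varphi$, where $\overline f$ is the conditional expectation of $f$ on
	the $T$-invariant sets. The averages are equicontinuous in $v$, so for almost all $x$ the convergence also holds at
	$v=0$. With $a(n)=cP(n)+r(n)$, this means that
	\[
		\frac1N\sum_{n=1}^Nf\big(T^{\lfloor a(n)\rfloor}x\big)\varphi(\{a(n)\})\longrightarrow\overline f(x)\int_0^1\varphi.
	\]
	Taking $f=1$, we see that removing the factor $\varphi(\{a(n)\})$ changes the left-hand side by at most
	$\|f\|_\infty(1-\int\varphi+o(1))$. We finish the proof by letting $\int\varphi\to1$.
\end{proof}

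\subsection{Divergence}
Finally we make precise the obstruction described in the introduction.
\begin{proof}[Proof of Theorem \ref{thm:B}]
	Choose $\gamma(r)<\kappa_0<\kappa_1<\kappa(P)$. For a large integer $k$, let $q$ be the product of the first $k$
	primes of the set provided by Lemma \ref{lem:kappa}. Then $\log q\sim k\log k$. Put
	\[
		V=\Big\{y\in\ZZ:\prod_{\ell\mid q}\rho_\ell(y)\geq e^{\kappa_1k}\Big\}.
	\]
	The product has mean $1$, so the $q$-periodic set $V$ has density at most $e^{-\kappa_1k}$. For $n$ uniform modulo
	$q$, the variables $\log\rho_\ell(P(n))$ are independent and uniformly bounded, and their means tend to $\kappa(P)$.
	By Chebyshev's inequality, $P(n)\in V$ with probability $1-o(1)$ as $k\to\infty$.

	Let $B$ be the set of integers within distance $e^{\kappa_0k}$ of $cV$. Its upper density is
	$\calO(e^{(\kappa_0-\kappa_1)k})=o(1)$. Let $h\in\ZZ$. Since $|\theta|\to\infty$, the function $r$ changes by more
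	than $|c|q$ on $[e^q,e^{2q}]$. So there is $t$ in this interval with $h+r(t)\in cq\ZZ$. Put $N=\lfloor t\rfloor$. On
	$[N/k,t]$ we have $L\sim k$, and thus, by \eqref{eq:theta},
	\[
		|r(n)-r(t)|\leq e^{(\gamma(r)+o(1))k}\qquad\text{for }N/k\leq n\leq N.
	\]
	For such $n$ we conclude that $h+\lfloor cP(n)+r(n)\rfloor\in B$ whenever $P(n)\in V$. As $N/q\to\infty$, we obtain,
	uniformly in $h\in\ZZ$,
	\[
		\max_{e^q-1\leq N\leq e^{2q}}\frac1N\sum_{n=1}^N\ind_B\big(h+\lfloor cP(n)+r(n)\rfloor\big)\geq1-o(1).
	\]
	In an aperiodic system, take a sufficiently tall Rokhlin tower covering most of $X$, and let $E$ be the union of its
	levels with indices in $B$. In this way, for all $\epsilon>0$ and $N_0$, we find a set $E$ with
	\[
		\mu(E)<\epsilon,\qquad\mu\Big\{x:\sup_{N\geq N_0}\scrA_N\ind_E(x)>1-\epsilon\Big\}>1-\epsilon.
	\]
	By the Baire category theorem of del Junco and Rosenblatt \cite{djr}, for averaging operators this property implies
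	that a residual family of sets has upper limit $1$ and lower limit $0$ almost everywhere.
\end{proof}

\end{document}
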